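# Upper bounds for the length of a second closed geodesic on manifolds with curvature bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed Riemannian manifold of dimension $n\ge 2$ with finite fundamental group, sectional curvature at least $k$, volume at least $v$ and diameter at most $D$ has two geometrically distinct closed geodesics of length at most $L(n,k,v,D)$. We assume no pinching, upper curvature bound or nondegeneracy. By an example of Morse, the corresponding statement for $n(n+1)/2+1$ closed geodesics is false.

## 1. Introduction

In 1951, L. Lyusternik and A. Fet [LF] showed that every closed Riemannian manifold has a nonconstant closed geodesic. Finding a second one that is *geometrically distinct*, that is, has a different image, proved much harder, because every further critical point produced by Morse theory might be an iterate of the first. In 1965, W. Klingenberg [Kl] announced the existence of three closed geodesics of controlled length, but to our knowledge no accepted proof has appeared. For arbitrary metrics on simply connected manifolds, a second closed geodesic was found by Y. Long and H. Duan in dimension three in 2009 [LD], and in dimension four in 2010 [DL]. In 2026, the existence of infinitely many closed geodesics was proven for spheres by OpenAI [OAI], and for all manifolds with finite fundamental group by Z. Chen, S. Deng and H. Zhang [CDZ] and by Y. Wang [Wa].

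Much less is known about the lengths of these geodesics. Write $\mathscr M=\mathscr M_{k,v}^D(n)$ for the class of closed connected Riemannian $n$-manifolds satisfying $\sec\ge k$, $\operatorname{vol}\ge v$ and $\operatorname{diam}\le D$. A. Nabutovsky and R. Rotman [NR], extending [Ro], bounded the length of a shortest closed geodesic on $M\in\mathscr M$ in terms of $n,k,v,D$. Geodesics joining two points of such a manifold were studied by I. Beach, H. Contreras Peruyero, R. Rotman and C. Searle [BCRS]. On a $2$-sphere of diameter $d$, Y. Liokumovich, Nabutovsky and Rotman [LNR] found three simple closed geodesics of length at most $20d$. In higher dimensions, several short closed geodesics are known to exist under pinching assumptions; see W. Ballmann, G. Thorbergsson and W. Ziller [BTZ].

The infinitude theorems do not yield length bounds by compactness. Indeed, M. Morse [Mo, Chapter IX] showed that for every $L$ there are $n$-dimensional ellipsoids, arbitrarily close to the unit sphere, whose only closed geodesics of length at most $L$ are the $n(n+1)/2$ principal ellipses and their iterates. It is therefore natural to ask whether all closed geodesics but one can become arbitrarily long while the geometry stays bounded. Our main result is that they cannot.

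**Theorem 1.1.** *For every $n\ge2$, $k\in\mathbb R$ and $v,D>0$ there is a number $L=L(n,k,v,D)$ such that every $M\in\mathscr M_{k,v}^D(n)$ with finite fundamental group has two geometrically distinct closed geodesics of length at most $L$.*

We deduce this from a more precise statement. A closed geodesic $c$ is *prime* if it is not an iterate of a shorter one. Its *mean index* is $\mu(c)=\lim_{m\to\infty}\operatorname{ind}(c^m)/m$, where $c^m$ is the $m$th iterate.

**Theorem 1.2.** *Let $n\ge3$ and $s\ge1$. There is a number $L=L(n,k,v,D,s)$ such that every simply connected $M\in\mathscr M_{k,v}^D(n)$ has either more than $s$ geometrically distinct closed geodesics of length at most $L$, or two prime closed geodesics of length at most $L$ that differ in length or in mean index.*

The proofs of infinitude in [OAI, CDZ, Wa] depend on a bound for the local homology of the closed geodesics. At a degenerate closed geodesic, curvature bounds give no direct control of this homology. Our main new step is to bound it in terms of $n,k,v,D$ when the lengths of the short closed geodesics are separated. We then apply finite versions of the equivariant arguments of [CDZ] and [OAI].

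The proof does not give an explicit value of $L$. We also leave open whether Theorem 1.1 holds for three closed geodesics when $n\ge3$.

**Organization.** Section 2 collects background and outlines the four steps of the proof. The first step is carried out in Section 3, the second and third in Section 4, and the fourth in Section 5. Section 6 completes the proofs of both theorems.

## 2. Preliminaries and Main Ideas

We begin with the geometry of $\mathscr M$. Part (a) below is [GP, Theorem 1.6], with the two components of the retraction onto the diagonal joined into a single path. For part (b), see [GP] and [Pe].

**Theorem 2.1.** *There are $r>0$ and $R\ge1$, depending only on $n,k,v,D$, with the following properties.*

*(a) Each $M\in\mathscr M$ has a smooth map $\sigma(x,y,t)\in M$, defined for $\operatorname{dist}(x,y)\le r$ and $t\in[0,1]$, such that $\sigma(x,y,\cdot)$ is a path from $x$ to $y$ of length at most $R\operatorname{dist}(x,y)$.*

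*(b) Given $\eta>0$, any $M,M'\in\mathscr M$ that are sufficiently Gromov–Hausdorff close admit smooth maps $f:M\to M'$ and $g:M'\to M$ that increase distances by at most $\eta$, such that $fg$ and $gf$ move points by at most $\eta$.*

If $\eta\le r$, then $f$ and $g$ are homotopy equivalences by (a). By the Bishop–Gromov inequality, each $M\in\mathscr M$ has an $\varepsilon$-net whose size is bounded in terms of $\varepsilon,n,k,D$. Thus $\mathscr M$ is precompact and contains finitely many homotopy types. By Cheeger's lemma [Ch], every closed geodesic on $M\in\mathscr M$ has length at least some $\ell_0=\ell_0(n,k,v,D)>0$.

Let $\Lambda=\Lambda M$ be the space of $H^1$ loops $\mathbb R/\mathbb Z\to M$, and identify $M$ with the constant loops. Let $\ell$ denote length, and put
$$\Lambda^a=\Big\{\gamma\in\Lambda:\int_0^1|\gamma'|^2<a^2\Big\}.$$
The critical levels $a>0$ are the lengths of closed geodesics. The inclusion $\Lambda^a\subset\{\ell<a\}$ induces an isomorphism in homology [GH, §2].

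The group $O(2)$ acts on $\Lambda$ by rotations of the parameter and by the reversal $(\rho\gamma)(t)=\gamma(-t)$. A closed geodesic $c$ of length $a$ gives a critical circle $S^1\cdot c$, and $\rho$ never maps such a circle to itself. If the circle is isolated, its *local homology* is
$$C_*(c)=H_*(\Lambda^a\cup S^1\cdot c,\ \Lambda^a).$$
We use the following standard facts [Bo, GM, Hi]; see also [BL, §3].

**Theorem 2.2.** *(a) We have $|\operatorname{ind}(c^m)-m\mu(c)|\le n$. The nullity of $c^m$ is $\dim\ker(\mathcal P_c^m-1)\le2n-2$, where $\mathcal P_c$ is the linearized Poincaré map.*

*(b) Local homology is finitely generated, and $C_j(c)=0$ unless $\operatorname{ind}(c)\le j\le\operatorname{ind}(c)+\operatorname{null}(c)+1$. In particular, $C_j(c^m)=0$ if $|j-m\mu(c)|>3n$.*

*(c) Suppose that there is a single critical level between the regular levels $a<b$, and that it contains finitely many critical circles. Then the ordinary and equivariant (co)homology of $(\Lambda^b,\Lambda^a)$ is a direct sum of local contributions, which can be computed in arbitrarily small invariant neighborhoods of these circles.*

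The next lemma is a form of the Gromoll–Meyer periodicity of local homology.

**Lemma 2.3.** *Let $c$ be prime, let $m_0$ divide $m$, and suppose that $S^1\cdot c^m$ is isolated. If $m\equiv m_0\pmod2$ and $\operatorname{null}(c^m)=\operatorname{null}(c^{m_0})$, then $\dim C_*(c^m)=\dim C_*(c^{m_0})$ over every field.*

*Proof.* The local pair of $c^m$ is the mapping torus of the rotation by $1/m$ on the local pair in a slice. By the equivariant splitting lemma, the homology of the latter pair is, up to a shift of degree, the local homology $Z_m$ of a characteristic manifold. The rotation acts as $\epsilon_mg_m$, where $g_m$ is its action on $Z_m$ and $\epsilon_m=\pm1$ is its determinant on the negative space of the index form. The Wang sequence gives
$$\dim C_*(c^m)=2\dim\ker(1-\epsilon_mg_m).$$
Since the nullities agree, iteration carries a characteristic manifold of $c^{m_0}$ onto one of $c^m$ [GM], and it intertwines $g_{m_0}$ and $g_m$.

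The sign $\epsilon_m$ is determined by the multiplicity of the eigenvalue $-1$. This multiplicity is zero for odd $m$. For even $m$ it is the index of $c$ on antiperiodic vector fields. Hence $\epsilon_m=\epsilon_{m_0}$. ∎

We now outline the proof of Theorem 1.2. Suppose that it fails, so that the critical levels, up to a very large height, are the multiples of one number.

In the first step, we use a net in the loop space to bound the number of homology classes of $\Lambda^a$ that survive in $\Lambda^{a+\delta}$. In the second step, we show that the homology of $\Lambda$ in any given degree is determined below a uniformly bounded level.

In the third step, we bound the local homology. Since the critical levels are separated, the first step does this for low iterates, and Lemma 2.3 propagates the bound to high iterates. It follows that only boundedly many independent cohomology classes of a sublevel set fail to extend to $\Lambda$.

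In the fourth step, we use iteration and reversal of loops to show that such classes keep accumulating as the level grows. This gives a contradiction.

## 3. Constructing a net in the free loop space

Nets in spaces of closed curves on $M\in\mathscr M$, together with short homotopies between nearby curves, were used in [Ro] and [BCRS] to bound the widths of homotopies. We need to control length as well, so we include it in the distance. For $\gamma\in\Lambda$ put $\ell_\gamma(t)=\ell(\gamma|_{[0,t]})$, and define
$$d_*(\alpha,\beta)=\max_{t\in[0,1]}\max\big\{\operatorname{dist}(\alpha(t),\beta(t)),\ |\ell_\alpha(t)-\ell_\beta(t)|\big\}.$$
This metric is continuous on $\Lambda$, and $|\ell(\alpha)-\ell(\beta)|\le d_*(\alpha,\beta)$. In this section, balls and diameters refer to $d_*$, while continuity refers to the $H^1$ topology.

**Lemma 3.1.** *Let $M\in\mathscr M$, $\beta\in\Lambda M$ and $0<\varepsilon\le r$. Every compact family of loops in the $\varepsilon$-ball about $\beta$ contracts to $\beta$ inside the ball of radius $(2R+4)\varepsilon$.*

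*Proof.* For small $\theta>0$ and $\lambda,t\in[0,1]$, let $\chi_\lambda(t)$ be the number
$$\frac{\lambda(\frac12+\theta)-|t-\frac12|}{\theta}$$
truncated to the interval $[0,1]$. For $\alpha$ in the family, set
$$\gamma_\lambda(t)=\sigma(\alpha(t),\beta(t),\chi_\lambda(t)).$$
This is a homotopy from $\alpha$ to $\beta$ that depends continuously on $\alpha$, and $\operatorname{dist}(\gamma_\lambda(t),\beta(t))\le R\varepsilon$.

The loop $\gamma_\lambda$ follows $\alpha$, then $\beta$, then $\alpha$ again. There are at most two transition intervals, each of duration at most $\theta$, and $\chi_\lambda$ is monotone on each. On such an interval, $\alpha$ and $\beta$ have length $O(\sqrt\theta)$, uniformly over the family. Since $\sigma$ is smooth, $\gamma_\lambda$ has length at most $R\varepsilon+o(1)$ there as $\theta\to0$.

The initial and final arcs of $\alpha$ contribute at most $\varepsilon$ and $2\varepsilon$ to $|\ell_{\gamma_\lambda}(t)-\ell_\beta(t)|$. Thus $d_*(\gamma_\lambda,\beta)\le(2R+3)\varepsilon+o(1)$, and it suffices to take $\theta$ small. ∎

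We now apply the nerve argument familiar from finiteness theorems, as in [Pe].

**Lemma 3.2.** *Given $j\ge0$ and $a_0,\delta>0$, there is a number $N$ such that, for every $M\in\mathscr M$, every $a\le a_0$ and every field, the map $H_j(\Lambda^a)\to H_j(\Lambda^{a+\delta})$ has rank at most $N$.*

*Proof.* Let $\varepsilon>0$. For $\gamma\in\Lambda^a$, both $\gamma$ and $\ell_\gamma$ are $\frac12$-Hölder with constant $a_0$. Partition $[0,1]$ so that they vary by at most $\varepsilon/4$ on each piece. At each partition point, record the nearest points to $\gamma(t)$ and $\ell_\gamma(t)$ in fixed $\varepsilon/4$-nets of $M$ and $[0,a_0]$. Loops with the same record are within distance $\varepsilon$. Choosing one loop for each record gives an $\varepsilon$-net $\Phi\subset\Lambda^a$, whose size is bounded in terms of $\varepsilon,a_0,n,k,D$.

Let $K_*$ be the chain complex freely generated by the ordered tuples of elements of $\Phi$ with pairwise distances at most $3\varepsilon$. Let $S_*$ be the complex generated by the singular simplices of $\Lambda^a$ of diameter less than $\varepsilon$; it computes $H_*(\Lambda^a)$. Assigning to each loop a nearest element of $\Phi$, and applying this assignment to vertices, defines a chain map $\pi:S_*\to K_*$.

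By Lemma 3.1 and induction on dimension, we realize each generator of $K_*$ of dimension at most $j$ as a singular simplex in $\Lambda$ with the given vertices, compatibly with faces. Call the resulting chain map $\varphi$. By the same induction, each simplex $\Delta$ of $S_*$ of dimension at most $j$ is joined to $\varphi\pi(\Delta)$ by a prism, compatibly with faces.

All these simplices and prisms meet $\Lambda^a$ and have diameter at most $C(j,R)\varepsilon$. Choose $\varepsilon$ so that $C(j,R)\varepsilon<\min\{r,\delta\}$. Then every use of Lemma 3.1 is justified, and the construction stays in $\{\ell<a+\delta\}$.

Each cycle $z\in S_j$ is therefore homologous in $\{\ell<a+\delta\}$ to $\varphi(\pi z)$. The rank in question is thus at most $\dim K_j\le|\Phi|^{j+1}$. ∎

## 4. Bounding the homology of sublevel sets

We first show that cycles can be represented and filled at uniformly bounded levels. In the next lemma, homology has integer coefficients.

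**Lemma 4.1.** *Every sequence of simply connected manifolds in $\mathscr M$ has a subsequence $M_i$ of homotopy equivalent manifolds with the following property. For every $j\ge0$ and $a>0$ there is $b\ge a$ such that, for all $i$:*

*(a) the map $H_j(\Lambda^bM_i)\to H_j(\Lambda M_i)$ is onto;*

*(b) every $j$-cycle in $\Lambda^aM_i$ that bounds in $\Lambda M_i$ bounds in $\Lambda^bM_i$.*

*Proof.* Call a loop *$(a,\eta)$-controlled* if
$$\operatorname{dist}(\gamma(t),\gamma(t'))\le a|t-t'|^{1/2}+\eta\qquad\text{for all }t,t'\in[0,1].$$
Loops in $\Lambda^a$ are $(a,0)$-controlled.

For $0<\eta\le r/2$, choose an integer $N$ with $aN^{-1/2}\le\eta$. Given an $(a,\eta)$-controlled loop $\gamma$ and $\lambda\in[0,1]$, replace its arc over each interval $[h/N,(h+\lambda)/N]$, $0\le h<N$, by the path $\sigma$ with the same endpoints. Call the result $\Pi_\lambda\gamma$.

This deformation is continuous. At $\lambda=0$ this holds because, on a fixed manifold, $|\partial_t\sigma(x,y,t)|\le\text{const}\cdot\operatorname{dist}(x,y)$, so the energy of a new arc is at most a fixed multiple of that of the old one. The deformation moves points by at most $2(R+1)\eta$, and
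$$\ell(\Pi_1\gamma)\le2NR\eta,\qquad \ell(\Pi_\lambda\gamma)\le\ell(\gamma)+2NR\eta. \tag{4.1}$$

Now fix $\eta=r/(8R+12)$. Pass to a subsequence all of whose members are so close to one member $M_*$ that Theorem 2.1(b) provides maps $f:M_i\to M_*$ and $g:M_*\to M_i$ for this $\eta$.

(a) Since $M_*$ is simply connected, $H_j(\Lambda M_*)$ is finitely generated, so it is carried by some $\Lambda^{a_0}M_*$. The homotopy equivalence $g$ sends this set to $(a_0,\eta)$-controlled loops. Applying $\Pi_1$ and (4.1) proves (a).

(b) Let $z$ be such a cycle. The loops of $fz$ are $(a,\eta)$-controlled. The deformation $\Pi$ moves $fz$ through $(a,(4R+5)\eta)$-controlled loops into $\Lambda^{a_1}M_*$. Here $a_1$ depends only on $N$ and the map $\sigma$ of $M_*$, and we may take it to be a regular level.

The group $H_j(\Lambda^{a_1}M_*)$ is finitely generated. Hence the kernel of its map to $H_j(\Lambda M_*)$ dies in some $\Lambda^{a_2}M_*$, where $a_2\ge a$ is independent of $i$ and $z$. So $fz$ bounds a chain of $(a_2,(4R+5)\eta)$-controlled loops.

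Apply $g$, and add the homotopy from $gfz$ to $z$ given by $\sigma$. This shows that $z$ bounds a chain of $(a_2,r/2)$-controlled loops. Finally, apply $\Pi_1$ for the parameters $(a_2,r/2)$ to this chain, and add the track of $z$ under that deformation. By (4.1), we obtain a filling of $z$ by loops whose lengths are bounded independently of $i$ and $z$. ∎

Fix $s$. Call a sequence of simply connected manifolds $M_i\in\mathscr M$ *bad* if $M_i$ has at most $s$ geometrically distinct closed geodesics of length at most $i$, and the prime ones all have the same length $\ell_i$ and the same mean index $\mu_i$. Theorem 1.2 says that there is no bad sequence when $n\ge3$.

For a member of a bad sequence, put
$$X_m=\Lambda^{(m+1/2)\ell_i}M_i.$$
As long as $(m+1)\ell_i<i$, Theorem 2.2(c) applies to $(X_m,X_{m-1})$. Moreover, $X_0$ deformation retracts onto $M_i$. Set $\kappa=3n+3$.

**Lemma 4.2.** *Every bad sequence has a subsequence of homotopy equivalent manifolds for which there are constants $\mu>0$ and $C$ with the following property. Given $m_*$, for all sufficiently large $i$ we have $(m_*+1)\ell_i<i$, and, for $1\le m\le m_*$ and every field:*

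*(a) $H^j(X_m,X_{m-1})=0$ if $|j-m\mu|>\kappa$;*

*(b) $H^j(\Lambda,X_m)=0$ if $j<m\mu-\kappa+1$;*

*(c) $\dim H^*(X_m,X_{m-1})\le C$.*

*Proof.* Pass to a subsequence as in Lemma 4.1. The loop space has nonzero rational homology in infinitely many degrees [VS]; fix such a degree $j_0>3n$. By Lemma 4.1(a) and Theorem 2.2, there is $b_0$ such that, for large $i$, some iterate satisfies
$$m\ell_i\le b_0,\qquad |j_0-m\mu_i|\le3n.$$
In particular, $\ell_i$ and $\mu_i$ are defined, and
$$\ell_0\le\ell_i\le b_0,\qquad (j_0-3n)\ell_0/b_0\le\mu_i\le j_0+3n.$$
Pass to a subsequence with $\mu_i\to\mu>0$.

(a) For each fixed $m$ and all large $i$, Theorem 2.2 gives
$$H_j(X_m,X_{m-1};\mathbb Z)=0\quad\text{if }|j-m\mu|>3n+1. \tag{4.2}$$

(b) Apply Lemma 4.1 with $a=(m_*+1)b_0$ in all degrees at most $m_*\mu$. Choose $m'>m_*$ so that $m'\ell_0$ exceeds the resulting levels $b$. For large $i$, (4.2) shows that $H_j(X_m)\to H_j(X_{m'})$ is an isomorphism when $j<m\mu-3n-2$. In this range, $H_j(X_m)\to H_j(\Lambda)$ is therefore onto by Lemma 4.1(a) and injective by Lemma 4.1(b). This proves (b).

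(c) Consider the eigenvalues that are roots of unity for the Poincaré maps of the prime closed geodesics of length $\ell_i$. Let $\mathcal O_i$ be the set of their orders. It has at most $2ns$ elements. After passing to a subsequence, there is a fixed finite set $\mathcal O\subset\mathcal O_i$ such that the elements of $\mathcal O_i\setminus\mathcal O$ tend to infinity. Let $P$ be twice the product of the elements of $\mathcal O$.

Take $i$ so large that every element of $\mathcal O_i\setminus\mathcal O$ exceeds $m_*$. For $m\le m_*$, put $m_0=\gcd(m,P)$. Then $m$ and $m_0$ have the same parity, and each of these eigenvalues is an $m$th root of unity exactly when it is an $m_0$th root of unity. By Theorem 2.2 and Lemma 2.3,
$$\dim H_*(X_m,X_{m-1})=\dim H_*(X_{m_0},X_{m_0-1}).$$

The group on the right lies in degrees at most $P\mu+\kappa$. It therefore suffices to bound $\dim H_j(X_h)$ for $0\le h\le P$ and $j\le P\mu+\kappa$. Raising the level of $X_h$ by $\ell_0/4$ crosses no critical level, and so induces an isomorphism in homology. Lemma 3.2 now gives a bound that is independent of $i$, $m_*$ and the field. ∎

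## 5. Constructing cohomology classes that do not extend

In this section $n\ge3$, and $M=M_i$ is a member of the subsequence in Lemma 4.2. All indices $m$ are at most $m_*$, and $i$ is large enough for that lemma to apply. The constants below are independent of $i$ and $m_*$.

For $n\ge4$ we follow [CDZ, §§2–3]; see also [Wa]. For $n=3$ we follow the doubling argument of [OAI]. Those papers assume that the total number of closed geodesics is finite, so we give the proofs in our setting. Lemma 4.2 takes the place of their estimates from string topology.

For an invariant pair $Y$, define groups $A(Y)$ and $B(Y)$ with coefficients in $\mathbb F_p$ as follows.

- **Case I: $n\ge4$.** Here $p$ is an odd prime to be chosen, $A(Y)=H^*_{SO(2)}(Y)$ and $B(Y)=H^*(Y)$. Write $H^*(BSO(2))=\mathbb F_p[u]$.
- **Case II: $n=3$.** Here $p=2$, $A(Y)=H^*_{O(2)}(Y)$ and $B(Y)=H^*_{\langle\rho\rangle}(Y)$. Write $H^*(BO(2))=\mathbb F_2[w,u]$, where $w$ and $u$ are the first and second Stiefel–Whitney classes.

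In both cases there is a Gysin sequence
$$\cdots\to A^{j-2}\xrightarrow{\ u\ }A^j\to B^j\to A^{j-1}\xrightarrow{\ u\ }A^{j+1}\to\cdots. \tag{5.1}$$
Write $A_m,B_m$ for the groups of $(X_m,M)$, and $A_\infty,B_\infty$ for those of $(\Lambda,M)$. The latter depend only on the homotopy type of $M$. Let $E_m\subset V_m\subset B_m$ be the images of $A_\infty$ and $B_\infty$, respectively.

Since $\rho$ exchanges the critical circles in pairs, $B(X_m,X_{m-1})$ satisfies Lemma 4.2(a) and (c) in both cases. Lemma 4.2(b) passes to equivariant cohomology by the spectral sequence of the Borel construction. Consequently,
$$B_m^j=0\ \text{ for } j>m\mu+\kappa,\qquad B_\infty^j\xrightarrow{\ \cong\ }B_m^j\ \text{ for } j<m\mu-\kappa, \tag{5.2}$$
and $\dim B_m^j\le C(2\kappa/\mu+1)$ for all $j$. Hence there is an integer $C_1$, also independent of $p$, such that
$$\dim B_m/V_m\le C_1. \tag{5.3}$$

The same estimates over $\mathbb Q$, with $m_*$ arbitrary, show that the rational Betti numbers of $\Lambda$ are bounded. By [VS], the algebra $H^*(M;\mathbb Q)$ is generated by one element. Denote its degree by $d$.

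By (5.1), $A_m$ is a finitely generated graded $\mathbb F_p[u]$-module. For any such module $W$, put $t(W)=\dim\ker(u|_W)$. This is the number of cyclic torsion summands of $W$, so
$$\dim W/uW=\operatorname{rank}W+t(W).$$

**Lemma 5.1.** *Let $l=\lfloor m/p\rfloor$. Then*
$$\operatorname{rank}A_m=\dim B_l,\qquad \dim E_m\le\dim V_l+t(A_m).$$
*In Case I, both statements hold in each parity of degree separately, and $A(X_m,X_{m-1})$ is a torsion module if $p\nmid m$.*

*Proof.* Let $C_p$ be the group of rotations of order $p$. Put $K=C_p$ in Case I and $K=C_2\times\langle\rho\rangle$ in Case II. By the Leray–Hirsch theorem,
$$H_K^*(Y)=A(Y)\oplus\xi A(Y),$$
where $\xi$ generates $H^1(BC_p)$. We have $\xi^2=0$ in Case I and $u=\xi^2+\xi w$ in Case II. If $C_p$ acts trivially on $Y$, then
$$H_K^*(Y)=B(Y)\otimes H^*(BC_p)=B(Y)[u]\oplus\xi B(Y)[u]. \tag{5.4}$$

Taking $p$th iterates identifies $\Lambda$ with the fixed set of $C_p$, compatibly with $\rho$. It identifies $\Lambda^{(m+1/2)\ell_i/p}$ with the fixed set in $X_m$, and no critical level separates this sublevel set from $X_l$.

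Regular sublevel sets are $K$-homotopy equivalent to compact manifolds of geodesic polygons. Moreover, $u$ restricts to zero on every subgroup of $K$ that does not contain $C_p$. By the localization theorem [AP, §3.1], the restriction
$$A_m\oplus\xi A_m\longrightarrow B_l[u]\oplus\xi B_l[u]$$
becomes an isomorphism after inverting $u$. This gives $\operatorname{rank}A_m=\dim B_l$.

Let $W$ be the image of $A_\infty$ in $A_m$. By naturality, $W\oplus\xi W$ maps into $V_l[u]\oplus\xi V_l[u]$, so $\operatorname{rank}W\le\dim V_l$. Since $E_m$ is a quotient of $W/uW$ and $t(W)\le t(A_m)$, the second statement follows.

In Case I we may divide by the multiples of $\xi$. This gives a degree-preserving map $A_m\to B_l[u]$ with the same properties, so the argument applies in each parity. Finally, if $p\nmid m$, no critical level separates the fixed sets in $X_{m-1}$ and $X_m$. Localization then shows that $A(X_m,X_{m-1})$ is torsion. ∎

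### Dimension at least four

For a graded space $W$, let $W'$ be the sum of its components of degree congruent to $d-1$ modulo $2$, and let $W''$ be the sum of the others. Define
$$T(m)=\dim B_m'/V_m'.$$
For a finite-dimensional space on which $\rho$ acts, let $\operatorname{tr}\in\mathbb Z$ be the dimension of the $(+1)$-eigenspace minus that of the $(-1)$-eigenspace. Put
$$J_m(q)=\operatorname{tr}B_m^q-\operatorname{tr}B_m^{q-1},$$
allowing $m=\infty$. We use the following purely topological result.

**Theorem 5.2** ([CDZ, Proposition 3.1])**.** *Let $M$ be a closed simply connected manifold of dimension at least four whose rational cohomology algebra is generated by one element of degree $d$. There is an infinite arithmetic progression $\mathcal D$ of positive integers congruent to $d-1$ modulo $2$ with the following property. For every sufficiently large prime $p$, the map $A_\infty'\to B_\infty'$ is onto, and $J_\infty(q)\ne0$ for all $q\in\mathcal D$.*

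Choose $q_0$ so that every interval of length $q_0$ in $[0,\infty)$ meets $\mathcal D$. Fix a prime $p$ as in Theorem 5.2 with $(p-2)\mu>2\kappa+q_0+1$.

**Lemma 5.3.** *If $l\ge0$ and $p(l+1)\le m_*$, then $T(m)>T(l)$ for some $m<p(l+1)$.*

*Proof.* Put $m_0=pl+1$ and $m_1=pl+p-1$, and let $m_0\le m\le m_1$. By (5.1) and Lemma 5.1,
$$\dim B_m'=\dim B_l'+t(A_m')+t(A_m'').$$
By Theorem 5.2 we have $V_m'=E_m'$, so $\dim V_m'\le\dim V_l'+t(A_m')$. Therefore
$$T(m)\ge T(l)+t(A_m'').$$
Suppose that the lemma is false. Then $A_m''$ is torsion-free for all $m_0\le m\le m_1$.

Let $q\equiv d-1\pmod 2$. For $m_0<m\le m_1$, the module $Z=A(X_m,X_{m-1})$ is torsion by Lemma 5.1, so the map $Z''\to A_m''$ vanishes. We obtain an exact sequence
$$0\to A_m^{q-1}\to A_{m-1}^{q-1}\to Z^q\to A_m^q\to A_{m-1}^q\to Z^{q+1}\to0.$$
Reversal exchanges the local summands of $Z$ in pairs, so $\operatorname{tr}Z^j=0$ for every $j$. It follows that
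$$I(q)=\operatorname{tr}A_m^q-\operatorname{tr}A_m^{q-1}$$
is independent of $m\in[m_0,m_1]$.

Next, since $u$ is injective on $A_m''$, (5.1) gives the exact sequence
$$0\to A_m^{q-3}\xrightarrow{u}A_m^{q-1}\to B_m^{q-1}\to A_m^{q-2}\xrightarrow{u}A_m^q\to B_m^q\to0.$$
Reversal anticommutes with multiplication by $u$ and with integration over the fiber. The sequence is thus equivariant once we change the sign of the action on $A_m^{q-3}$ and $A_m^{q-2}$. Taking traces gives $J_m(q)=I(q)+I(q-2)$. Hence $J_{m_0}(q)=J_{m_1}(q)$.

By the choice of $p$, there is $q\in\mathcal D$ with $m_0\mu+\kappa+1<q<m_1\mu-\kappa$. For this $q$, (5.2) gives $J_{m_0}(q)=0$ and $J_{m_1}(q)=J_\infty(q)\ne0$, a contradiction. ∎

### Dimension three

Now $M$ is homotopy equivalent to $S^3$, and we define
$$T(m)=\dim B_m/V_m.$$
Evaluation at $0$ is invariant under $\rho$, so the generator of $H^3(M;\mathbb F_2)$ pulls back to a class $e\in H^3_{\langle\rho\rangle}(\Lambda)$. A bar denotes the image of a class under the map $A\to B$.

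**Lemma 5.4.** *There are classes $\tau_\nu\in A_\infty^{4\nu-2}$, for $\nu\ge1$, such that:*

*(a) the classes $w^j\bar\tau_\nu$ and $ew^j\bar\tau_\nu$, with $\nu\ge1$ and $0\le j\le2$, form a basis of $B_\infty$;*

*(b) if $\nu$ is even, then $e\bar\tau_\nu$ lies in the image of $A_\infty$;*

*(c) if $\nu$ is odd, then $u^3\tau_\nu=0$.*

*Proof.* By homotopy invariance we may work on the unit sphere. Let $Y_\nu$ be a sublevel set just above the level $2\pi\nu$. The $\nu$-fold great circles form a nondegenerate critical manifold $\Sigma_\nu$ of index $4\nu-2$, diffeomorphic to the unit tangent bundle. The equivariant cohomology of $(Y_\nu,Y_{\nu-1})$ is that of $\Sigma_\nu$ multiplied by a Thom class [Hi].

In particular, $A^j(\Lambda,Y_\nu)=0$ for $j<4\nu+2$. So the restriction
$$A^j(\Lambda,Y_{\nu-1})\to A^j(Y_\nu,Y_{\nu-1}) \tag{5.5}$$
is injective for $j\le4\nu+1$, and the Thom class extends uniquely to a class $\tau_\nu$ on $(\Lambda,Y_{\nu-1})$. We use the same name for its image in $A_\infty$.

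(a) The quotient $\Sigma_\nu/\rho=S^3\times\mathbb RP^2$ has cohomology $\mathbb F_2[w,e]/(w^3,e^2)$. Thus, for each $\nu$, the listed classes extend a basis of $B(Y_\nu,Y_{\nu-1})$ to $(\Lambda,Y_{\nu-1})$. All connecting maps of the filtration therefore vanish, which proves (a).

(b) By (5.1), the obstruction to lifting $e\bar\tau_\nu$ is an element of $A^{4\nu}(\Lambda,Y_{\nu-1})$ annihilated by $u$. For even $\nu$, the group $C_2$ acts trivially on $\Sigma_\nu$, so $u$ is injective on $A(\Sigma_\nu)$ by (5.4). By (5.5), the obstruction vanishes.

(c) Over the Borel construction of $\Sigma_\nu$, the planes of the great circles form a subbundle of the trivial bundle of rank four. This subbundle is associated with the planar representation of $O(2)$ in which rotations act with speed $\nu$. For odd $\nu$, that representation agrees with the standard one on $K$. Since $H^*(BO(2))$ injects into $H^*(BK)$, its total Stiefel–Whitney class is $1+w+u$.

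The complementary bundle has rank two, so $(1+w+u)^{-1}$ vanishes in degrees three and four. That is,
$$w^3=0,\qquad u^2+w^2u=0\qquad\text{in }A(\Sigma_\nu).$$
By (5.5), $w^3\tau_\nu=0$. The class $(u^2+w^2u)\tau_\nu$ comes from $A^{4\nu+2}(\Lambda,Y_\nu)$, so in $A_\infty$ it equals $0$ or $\tau_{\nu+1}$. It is divisible by $u$ and hence maps to zero in $B_\infty$, whereas $\bar\tau_{\nu+1}\ne0$. It is therefore zero, and $u^3\tau_\nu=w^4u\tau_\nu=0$. ∎

Fix a power of two $Q$ with $(Q-1)\mu>2\kappa+8$.

**Lemma 5.5.** *If $l\ge0$ and $Q(l+1)\le m_*$, then $T(m)>T(l)$ for some $m<Q(l+1)$.*

*Proof.* Let $O_m\subset B_m$ be spanned by the restrictions of the classes $w^j\bar\tau_\nu$ with $\nu$ odd. By Lemma 5.4(c), $O_m$ lies in the image of the torsion submodule of $A_m$, so $\dim O_m\le t(A_m)$. By Lemma 5.4(a) and (b), we have $V_m=E_m+eO_m$. Lemma 5.1 and (5.1) now give
$$\dim V_m\le\dim V_{\lfloor m/2\rfloor}+2t(A_m)-\dim\ker(e|_{O_m}),$$
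$$\dim B_m=\dim B_{\lfloor m/2\rfloor}+2t(A_m).$$
Subtracting, we obtain
$$T(m)\ge T(\lfloor m/2\rfloor)+\dim\ker(e|_{O_m}). \tag{5.6}$$

By the choice of $Q$, there is an odd $\nu$ with
$$Ql\mu+\kappa<4\nu-2<(Ql+Q-1)\mu-\kappa.$$
By (5.2), $\bar\tau_\nu$ restricts to zero in $B_{Ql}$ but not in $B_{Ql+Q-1}$. Let $m$ be the first index at which its restriction $y\in O_m$ is nonzero. Then $y$ comes from $B(X_m,X_{m-1})$.

Multiplication by $e$ vanishes on this last group. Indeed, finitely many closed geodesics miss some point of $M$, so $e$ vanishes on a small invariant neighborhood of the critical circles, and Theorem 2.2(c) applies. Thus $ey=0$.

Since $\lfloor m/Q\rfloor=l$, repeated use of (5.6) gives
$$T(m)>T(\lfloor m/2\rfloor)\ge\cdots\ge T(l).$$
This proves the lemma. ∎

## 6. The Proof of the Main Theorem

*Proof of Theorem 1.2.* If the theorem fails, there is a bad sequence. Pass to a subsequence as in Lemma 4.2. This fixes the homotopy type and the constants $\mu$, $C$, $C_1$ and $p$. Put $Q=p$ if $n\ge4$, and let $Q$ be as in Lemma 5.5 if $n=3$.

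Now set $m_*=Q^{C_1+1}$, and choose $i$ large enough for Lemma 4.2 to apply. Starting from $l_0=0$, Lemma 5.3 or Lemma 5.5 successively provides $l_1,\dots,l_{C_1+1}$ with
$$l_j<Q^j,\qquad T(l_j)>T(l_{j-1}).$$
Then $T(l_{C_1+1})\ge C_1+1$, which contradicts (5.3). ∎

*Proof of Theorem 1.1.* Since $\mathscr M$ contains finitely many homotopy types, the order of $\pi_1(M)$ is at most some $s=s(n,k,v,D)$. The universal cover $\widetilde M$ then belongs to $\mathscr M_{k,v}^{2sD}(n)$.

Suppose that $M$ has at most one closed geodesic of length at most $L$, up to geometric equivalence. Up to orientation and parametrization, all prime closed geodesics of length at most $L$ on $\widetilde M$ are then lifts of the same geodesic. The deck group permutes these lifts transitively by isometries. Hence there are at most $s$ of them, and they all have the same length and the same mean index.

For $n\ge3$, this contradicts Theorem 1.2 if we take $L=L(n,k,v,2sD,s)$.

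For $n=2$, we may take $s=2$, and $\widetilde M$ is a sphere of diameter at most $4D$. By [LNR], it has three geometrically distinct closed geodesics of length at most $80D$. So $L=80D$ gives a contradiction in this case as well. ∎
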